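\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hyp}{\mathbb H^2}
\newcommand{\ee}{\mathrm e}
\newcommand{\xs}{X\backslash S}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Teich}{\mathcal T(X)}

\begin{document}

\title{Folding of harmonic maps between ideal 2-dimensional simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Freidin and Gras Andreu constructed an energy minimizing simplicial map between any two complete ideal hyperbolic metrics on a finite 2-dimensional complex, and conjectured that it is a diffeomorphism on each face. We show that the conjecture fails on every classical simplicial complex without free edges. On such a complex, every target metric except possibly one, and almost every domain metric, occurs in a pair whose minimizer folds an edge. For these pairs no simplicial homeomorphism has least energy among simplicial homeomorphisms. We also determine the behavior of the minimizer in the cusps, and deduce that on every complex the conjecture holds when the two metrics are close.
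\end{abstract}

\section{Introduction}

Let $X$ be a finite 2-dimensional complex with vertex set $S$. Charitos and Papadopoulos \cite{CP} introduced the Teichm\"uller space $\Teich$ of complete metrics on $\xs$ in which every face is an ideal hyperbolic triangle. Shift parameters make it a vector space. We write $\tau_0$ for its origin, the metric whose shifts all vanish.

On a closed hyperbolic surface, the harmonic map homotopic to a diffeomorphism is a diffeomorphism, by Schoen--Yau \cite{SY} and Sampson \cite{S}. Jost and Schoen \cite{JS} obtain this map by minimizing energy among diffeomorphisms. These facts underlie Wolf's parametrization of Teichm\"uller space \cite{W1}. Surfaces with cusps are treated by Lohkamp \cite{L} and Wolf \cite{W2}.

Freidin and Gras Andreu \cite{FG1} began the corresponding theory for $\Teich$, building on the regularity theory of Daskalopoulos and Mese \cite{DM1,DM2}. For $\sigma,\tau\in\Teich$ they consider the maps $(\xs,\sigma)\to(\xs,\tau)$ that send each face and each edge to itself. Their main theorem gives an energy minimizer $u$ in this class, and a minimizer $u_D$ in the closure of the maps that are diffeomorphisms on each face. They conjecture \cite[\S4.3]{FG1} that $u=u_D$, that is, that $u$ is a diffeomorphism on each face. Their sequel \cite{FG2} treats existence, uniqueness and regularity for more general metrics, and keeps the two minimizers separate. We know of no earlier result that decides the conjecture.

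We disprove it. Say that $u$ \emph{folds} an edge if its restriction to that edge is not monotone. In that case the Jacobian of $u$ changes sign in every adjacent face, and $E(u)<E(u_D)$. After the background in Section~\ref{SBack} and some estimates in Section~\ref{SEst}, we produce folds in Section~\ref{SFold}.

\begin{theorem*}[cf.\ Corollary~\ref{everytarget} and Theorem~\ref{generic}]
Let $X$ be a simplicial complex in the classical sense in which every edge lies in at least two faces.
\begin{enumerate}[(a)]
\item For every $\tau\ne\tau_0$ there is a nonempty open cone in $\Teich$ such that $u$ folds an edge for all sufficiently large $\sigma$ in the cone.
\item For every $\sigma$ outside a closed set of measure zero, and every edge $e$, there is a $\tau$ for which $u$ folds $e$.
\end{enumerate}
\end{theorem*}

The conjecture also fails for every ideal triangulation of every orientable punctured surface other than the spheres with three or four punctures. So the failure does not need singular edges. It comes from the requirement that edges be mapped to edges.

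The idea behind (a) is to make one edge $e$ very long in the domain. This pulls the other two sides of each face at $e$ towards the opposite vertex, so that each face pulls $u|_e$ towards the foot of its own altitude. At each point of $e$ the thinnest face wins, and the winners can be made to come in the wrong order.

In Section~\ref{SProp} we find the asymptotics of $du$ in the cusps and show that $u$ is globally Lipschitz (Theorem~\ref{cusp}). This leads to two results valid on every complex. The first is that the conjecture is true locally.

\begin{theorem*}[cf.\ Theorem~\ref{near}]
The pairs $(\sigma,\tau)$ for which $u$ is a diffeomorphism of each closed face form an open set containing the diagonal. For these pairs $u=u_D$, and $u$ is bi-Lipschitz.
\end{theorem*}

The second shows that folds are the only obstruction, and that they also rule out an analogue of the Jost--Schoen theorem. Minimization among homeomorphisms is known to lose injectivity in the plane when the target is not convex, see Iwaniec and Onninen \cite{IO}. Here every face is convex.

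\begin{theorem*}[cf.\ Theorem~\ref{dichotomy}]
The map $u$ is a homeomorphism if and only if it folds no edge. If it folds an edge, the infimum of the energy over simplicial homeomorphisms is not attained.
\end{theorem*}

We do not decide whether folds occur for the target $\tau_0$, for the null set of domains in (b), or on complexes outside the scope of Theorem~\ref{main}, such as the ideal quadrilateral.

\section{Background}\label{SBack}

\subsection{Simplicial Complexes}

As in \cite{FG1}, a \emph{complex} $X$ is a connected space obtained from finitely many triangles by identifying sides. Its set of edges is $\mathcal E$, and each edge is oriented. The link of a vertex $w$ is a connected graph with a \emph{node} for each end of an edge at $w$ and an arc for each \emph{corner} of a triangle at $w$. Faces at an edge or a vertex are counted with multiplicity.

We call $X$ \emph{classical} if each edge and face has distinct vertices and is determined by them. We call $X$ \emph{closed} if each edge lies in at least two faces. Neither is assumed unless stated.

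\subsection{Metrics}

Let $\tilde T$ be the ideal triangle with vertices $0,1,\infty$ in the upper half-plane $\Hyp$, so that
\[
r\tilde T=\{x+iy\in\Hyp : 0\le x\le r,\ y^2\ge x(r-x)\}.
\]
We use Penner's coordinates \cite{P}. Let $\ell\in\R^{\mathcal E}$, and write $|\ell|=\max_e|\ell_e|$. Each face has a unique triple of horocycles, one at each vertex, whose signed distance along each side $e$ is $2\ell_e$. Gluing the faces so that the horocycles match gives a metric $\sigma(\ell)$. A metric is complete exactly when its horocycles close up \cite{CP}, so these are all the points of $\Teich$.

Give each edge $e$ the arclength coordinate $s$ in which the horocycles are at $s=\pm\ell_e$. Let $T$ be a face with sides $e,a,b$, where $a$ is at the positive end of $e$. The \emph{width} of a corner is the length of its horocyclic arc. The \emph{foot} of $T$ on $e$ is the foot of the altitude from the opposite vertex. The width of the corner opposite $e$ and the coordinate of the foot are
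\begin{equation}\label{penner}
r=\exp(\ell_e-\ell_a-\ell_b),\qquad s_{T,e}(\ell)=\ell_b-\ell_a .
\end{equation}
The shift parameters are the differences of the feet on an edge. Thus $\ell\mapsto\sigma(\ell)$ is a linear map onto $\Teich$, which has dimension $\#\mathcal E-\#S$. Throughout, $\sigma=\sigma(\ell)$ and $\tau=\sigma(\ell')$.

\begin{definition}[Local models]
Let $T_j$ be the faces at an edge $e$, with feet $s_j$ for $\sigma$ and $t_j$ for $\tau$. In the \emph{model of $e$}, the face $T_j$ is $\ee^{s_j}\tilde T$ in the domain and $\ee^{t_j}\tilde T$ in the target, and the point of $e$ with coordinate $s$ is $i\ee^s$. We write $w_j$ for the vertex of $T_j$ opposite $e$, and $a_j,b_j$ for its sides at the positive and negative ends of $e$.

Let the corners at a vertex $w$ have widths $r_i$ for $\sigma$ and $\rho_i$ for $\tau$. The \emph{star} $\St(w)$ is the union of the triangles $r_i\tilde T$, with $w$ at $\infty$, glued along their vertical sides according to the link. In the target we use the triangles $\rho_i\tilde T$. These gluings preserve the height $y$.
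\end{definition}

A map is \emph{simplicial} if it is given by maps of the triangles to themselves that send each side to itself and respect the gluings.

\begin{lemma}\label{compare}
Fix $\ell^0$ and $A>0$. For $\ell$ near $\ell^0$ there are simplicial bi-Lipschitz maps $H_\ell:\sigma(\ell^0)\to\sigma(\ell)$, smooth on closed faces, that preserve the edge coordinates on $[-A,A]$. Moreover $H_{\ell^0}$ is the identity, and $H_\ell^*\sigma(\ell)$ is a real analytic function of $\ell$ in the uniform norm.
\end{lemma}

\begin{proof}
Let $\dot\ell=\ell-\ell^0$. Choose a smooth function $\theta$ that vanishes on $[-A,A]$ and equals $\pm1$ near $\pm\infty$. On an edge $e$ put $H_\ell(s)=s+\dot\ell_e\theta(s)$. Measured from the foot of a face $T$, this is a displacement by $\dot\ell_e\theta(s)-s_{T,e}(\dot\ell)$. By \eqref{penner}, far out in a corner both sides are displaced towards the vertex by the same constant. So the displacements extend to a smooth vector field $Z$ on the face that is linear in $\dot\ell$ and is a constant multiple of $y\partial_y$ far out in each corner. Take $H_\ell(z)=\exp_zZ(z)$.
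\end{proof}

By composition, any two points of $\Teich$ are related by a simplicial bi-Lipschitz map.

\subsection{Minimizing maps}

Let $W^{1,2}$ be the class of simplicial maps $(\xs,\sigma)\to(\xs,\tau)$ of finite energy $E(v)=\sum_T\int_T|dv|^2$. Let $\mathcal D$ consist of those that are diffeomorphisms on each face, and let $\overline{\mathcal D}\subset W^{1,2}$ be its weak closure.

In a local model we write a map as $f=\xi+i\eta$, or as $f_j$ on the face $T_j$, and we put $\beta=\log\eta$. Energy is conformally invariant, so in the domain we use the Euclidean metric of the model. Then $|df|^2=|\nabla\beta|^2+\ee^{-2\beta}|\nabla\xi|^2$, and the harmonic map equations are
\begin{equation}\label{hm}
\Delta\beta=-\ee^{-2\beta}|\nabla\xi|^2,\qquad \Delta\xi=2\nabla\beta\cdot\nabla\xi .
\end{equation}
A function is \emph{balanced} along an edge if it is continuous across the edge and its inward normal derivatives sum to zero. Such an edge contributes no boundary term when the Laplacian of the function is integrated against a continuous test function.

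We use the following results from Sections 4 and 5 of \cite{FG1}.

\begin{theorem}[Freidin--Gras Andreu]\label{FG}
There are $u\in W^{1,2}$ and $u_D\in\overline{\mathcal D}$ with $E(u)=\inf_{W^{1,2}}E$ and $E(u_D)=\inf_{\mathcal D}E$. On each face, $u$ is harmonic, proper, of degree one, and analytic up to the boundary. In the model of an edge, its component $\eta$ is balanced. The map $u_D$ is a diffeomorphism on the interior of each face.
\end{theorem}

Hence $\beta$ is balanced along the vertical edges of each star. We write $g_e:\R\to\R$ for $u|_e$ in the edge coordinates, so that $u$ folds $e$ when $g_e$ is not nondecreasing.

The next two lemmas are the usual convexity and Bochner arguments; compare \cite{FG2,DM2}.

\begin{lemma}\label{unique}
The map $u$ is the only minimizer in $W^{1,2}$.
\end{lemma}

\begin{proof}
Let $v$ be a minimizer and put $d=d(u,v)$, measured in each face. The midpoint map of $u$ and $v$ is simplicial. Where $d>0$, let $(A_0,N_0)$ and $(A_1,N_1)$ be the components of a partial derivative of $u$ and of $v$, along and normal to the geodesic joining them. For the midpoint map these components are
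\[
\left(\frac{A_0+A_1}{2},\ \frac{N_0+N_1}{2\cosh(d/2)}\right).
\]
Minimality forces $A_0=A_1$ and $N_0=N_1=0$ almost everywhere on $\{d>0\}$. So $d$ is constant on each face. If the constant were positive, $du$ would have rank at most one on that face, contradicting degree one.
\end{proof}

\begin{lemma}\label{gradient}
In the model of an edge, the even extension of $\sum_j|df_j|^2$ across $\{x=0\}$ is subharmonic. Hence, if a half-disc of radius $r$ centered on the edge lies in all the faces, then $|df_j|^2\le Cr^{-2}E(u)$ on the concentric half-disc of radius $r/2$.
\end{lemma}

\begin{proof}
Each $|df_j|^2$ is subharmonic by Bochner's formula. Let $\mathbf t$ be the unit tangent of the target edge. On $\{x=0\}$ write $\partial_yf_j=c\,\mathbf t$ and $k_j=\langle\partial_xf_j,\mathbf t\rangle$, so that $\sum k_j=0$. There
\[
\tfrac12\partial_x|df_j|^2=-\langle\nabla_y\partial_yf_j,\partial_xf_j\rangle+\langle\nabla_y\partial_xf_j,\partial_yf_j\rangle=-c'k_j+ck_j',
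\]
and these terms sum to zero. The bound is the mean value inequality.
\end{proof}

Bochner's formula gives the same bound on discs inside a face. Finally, we need the Rad\'o--Kneser--Choquet theorem in the form of \cite[Theorem 5.1.1]{J}. The case of a Jordan domain reduces to that of the disc by a conformal map.

\begin{theorem}[Jost]\label{RKC}
Let $\Omega$ be a Jordan domain and $P\subset\Hyp$ a compact convex polygon. The harmonic extension of a homeomorphism $\partial\Omega\to\partial P$ is a homeomorphism $\overline\Omega\to P$ and a diffeomorphism on $\Omega$.
\end{theorem}

Since the target is $\Hyp$, the harmonic extension is unique and has least energy among continuous extensions.

\section{Estimates for minimizing maps}\label{SEst}

We will let $\sigma$ degenerate, and the total energy will be too large to be useful. The estimates of this section do not depend on its size.

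\subsection{A Height Bound}

The first estimate is in the spirit of the Ahlfors--Schwarz lemma.

\begin{proposition}\label{height}
In $\St(w)$ put $m_i=\rho_i/r_i$, $m=\max m_i$ and $\rho=\max\rho_i$. Then the minimizer satisfies
\[
\eta\le 2my+3\rho .
\]
\end{proposition}

\begin{proof}
For $q\in\Hyp$ and $p\in\R$ let $B(q,p)=\log(|q-p|^2/\operatorname{Im}q)$. On the $i$th triangle put
\[
b=B(f,m_ix)=\beta+\log\left(1+\frac{(\xi-m_ix)^2}{\eta^2}\right).
\]
Since $\xi=m_ix$ on the vertical sides, $b$ is balanced. Let $U=\{\eta>\rho\}$. Its closure misses the sides opposite $w$, where $\eta\le\rho/2$. On $U$ we have $|\xi-m_ix|\le\rho<\eta$, so $\beta\le b\le\beta+\log2$.

For fixed $p$, use the isometric coordinates $\xi'+i\eta'=-1/(q-p)$. In them
\[
B=-\log\eta',\qquad \operatorname{Hess}_qB=\frac{d\xi'^2}{\eta'^2},\qquad \partial_pB=2\xi' .
\]
Also $\partial_p^2B=-2\operatorname{Re}\big((q-p)^{-2}\big)$, which is nonnegative when $|\operatorname{Re}q-p|\le\operatorname{Im}q$. Put $A=d\xi'(\partial_xf)$. As $f$ is harmonic, on $U$ we get
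\[
\Delta b\ge \frac{A^2}{\eta'^2}+4m_iA\ge-4m^2\eta'^2=-4m^2\ee^{-2b}.
\]
The function $b_0=\log(2my+3\rho)$ is balanced and solves $\Delta b_0=-4m^2\ee^{-2b_0}$. Let $\psi=(b-b_0)_+$ on $U$ and $\psi=0$ elsewhere. Then $\psi$ vanishes near $\partial U$, and $\Delta\psi>0$ on $\{\psi>0\}$. On that set $|\partial_pB|\le2/\eta\le4\ee^{-b_0}$, so $|\nabla\psi|\le|df|+6m\ee^{-b_0}$. Hence $\nabla\psi\in L^2$.

Let $\chi_n=\min\{1,(2-|\log y|/n)_+\}$. These functions have compact support and increase to $1$. Since the star has finite hyperbolic area, $\int|\nabla\chi_n|^2\to0$. Integration by parts gives
\[
\int_{\{\psi>0\}}\chi_n\min(\psi,1)\,\Delta\psi\le\int|\nabla\chi_n||\nabla\psi|\longrightarrow0 .
\]
So $\{\psi>0\}$ is empty, and $\beta\le b\le b_0$ on $U$. Outside $U$ there is nothing to prove.
\end{proof}

\begin{corollary}\label{distance}
There is an absolute constant $C$ such that, for every point $z$ of a face with center $o$,
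\[
d(u(z),o)\le d(z,o)+C(1+|\ell|+|\ell'|).
\]
\end{corollary}

\begin{proof}
Up to a bounded error, $d(z,o)$ is the largest of the three numbers $\log(y/r_i)$ given by the three corners of the face. The same holds for $d(u(z),o)$ and $\log(\eta/\rho_i)$. By Proposition~\ref{height} and \eqref{penner}, $\eta/\rho_i\le\ee^{C(1+|\ell|+|\ell'|)}\max(1,y/r_i)$.
\end{proof}

\subsection{Thin Corners}

We show that a thin corner pulls its sides towards its vertex. In $\St(w)$ let $r=\max r_i$. Fix a smooth function $0\le\chi\le1$ supported in $(1/4,4)$ and equal to $1$ on $[1/2,2]$. For $y_0>0$, define on the $i$th triangle
\[
\zeta=\chi(y/y_0)\left(1-\frac{x(r_i-x)}{y^2}\right).
\]
This function is continuous on the star, has compact support, and vanishes on the sides opposite $w$. On the $i$th triangle $|\nabla\zeta|\le C(y_0+r_i)/y_0^2$, and the support has area at most $Cy_0\min(r_i,y_0^2/r_i)$. Therefore
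\begin{equation}\label{capacity}
\int|\nabla\zeta|^2\le Cr/y_0,
\end{equation}
with $C$ depending only on $X$.

\begin{lemma}\label{thin}
Let a corner at $w$ have width $r'$, and let $y_0\ge2r'$ and $k\in\R$. Suppose that $|\beta|\le R$, where $R\ge1$, on the part of $\St(w)$ with $y_0/4\le y\le4y_0$. Then on either vertical side of this corner,
\[
\frac1{y_0}\big|\{y\in[y_0/2,2y_0]:\beta\le k\}\big|\le CR^2\,\frac{rr'}{y_0^2},
\]
where $C$ depends only on $X$, $\ell'$ and $k$.
\end{lemma}

\begin{proof}
Let $\Psi=(k+2-\beta)_+$. Testing the first equation of \eqref{hm} with $\zeta^2\Psi$ gives
\[
\int\zeta^2\big(\Psi\ee^{-2\beta}|\nabla\xi|^2+|\nabla\Psi|^2\big)=-2\int\zeta\Psi\,\nabla\zeta\cdot\nabla\Psi .
\]
By Young's inequality and \eqref{capacity},
\begin{equation}\label{cacc}
\int_{\{\beta<k+1\}}\zeta^2|df|^2\le4\int\Psi^2|\nabla\zeta|^2\le CR^2r/y_0 .
\end{equation}
Let $y$ belong to the set in the statement, and consider the horizontal segment at height $y$ across the corner. It has length $r'$, and $\zeta\ge3/4$ on it. Its image starts in $\{\beta\le k\}$ and joins the two vertical sides of a target triangle. So the part of the image in $\{\beta<k+1\}$ has length at least $c=\min\{1,\ee^{-k-1}\min_i\rho_i\}$. By the Cauchy--Schwarz inequality, the integral of $|\partial_xf|^2$ over the corresponding part of the segment is at least $c^2/r'$. Integrate in $y$ and use \eqref{cacc}.
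\end{proof}

\subsection{Averaging along an Edge}

Let $e$ be an edge and let $s^*\ge1+\max s_j$. Rescale the domain model of $e$ so that the point $s^*$ is at $i$. The faces become $d_j\tilde T$ with $d_j=\ee^{s_j-s^*}$, and they contain the rectangles $Q_j=[0,d_j]\times[1/2,2]$. Fix a smooth $\varphi\ge0$ of integral one supported in $(1/2,2)$.

\begin{lemma}\label{average}
Let $F$ be a convex $C^2$ function on $\Hyp$ with $F(-\bar q)=F(q)$, and suppose that $0\le F\circ f_j\le K$ on $Q_j$ for all $j$. Put $A_j(x)=\int\varphi(y)F(f_j(x+iy))\,dy$, and let $A$ be the common value of the $A_j(0)$. Then
\[
A\le\sum_j\omega_jA_j(d_j)+CK\max_jd_j^2,\qquad\text{where }\ \omega_j=\frac{d_j^{-1}}{\sum_kd_k^{-1}}
\]
and $C$ depends only on $\varphi$.
\end{lemma}

\begin{proof}
The functions $F\circ f_j$ are subharmonic, so $A_j''\ge-\int\varphi''F(f_j)\,dy\ge-CK$. Hence
\[
\frac{A_j(d_j)-A}{d_j}\ge A_j'(0)-CKd_j .
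\]
By symmetry $\nabla F$ is tangent to the imaginary axis along that axis, so balancing gives $\sum A_j'(0)=0$. Sum over $j$ and divide by $\sum d_j^{-1}$.
\end{proof}

\section{Existence of folds}\label{SFold}

We first check that a fold contradicts the conjecture in both of its forms.

\begin{proposition}\label{foldbad}
If $u$ folds $e$, then in the interior of each face at $e$ the Jacobian of $u$ takes both signs and $u$ is not injective. Moreover $E(u)<E(u_D)$.
\end{proposition}

\begin{proof}
In the model of $e$, the function $\xi$ is nonnegative, nonconstant and zero on $e$. By \eqref{hm} and Hopf's lemma, $\xi_x>0$ on $e$. So along $e$ the Jacobian has the sign of $g_e'$, and it is negative on an open set. It is positive somewhere because $u$ has degree one. An injective map of a planar domain cannot have local degrees of both signs, so $u$ is not injective. Thus $u\ne u_D$ by Theorem~\ref{FG}, and Lemma~\ref{unique} gives the strict inequality.
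\end{proof}

\subsection{Fixed Target}

\begin{definition}
An edge $e$ is \emph{regular} if no triangle has more than one side on $e$, and at every node of every link there is a corner that is not opposite $e$.
\end{definition}

\begin{theorem}\label{main}
Let $e$ be a regular edge of a complex $X$. Let $\tau\in\Teich$, let $t_-$ and $t_+$ be its smallest and largest feet on $e$, and suppose that $t_-<t_+$. For every $\epsilon>0$ there is a nonempty open cone in $\Teich$ such that, for all sufficiently large $\sigma$ in the cone, there are $s''<s'$ with
\[
g_e(s'')>t_+-\epsilon,\qquad g_e(s')<t_-+\epsilon .
\]
In particular $u$ folds $e$ if $2\epsilon\le t_+-t_-$.
\end{theorem}

\begin{proof}
Let $M=|\ell'|+1$ and $N=21M$, and let $\mathbf 1_e\in\R^{\mathcal E}$ be the basis vector of $e$. Choose $0<\delta<1/4$ so that distinct values among the $t_j$ differ by at least $5\delta$. We take
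\[
\ell=L\mu,\qquad |\mu-\ell'-N\mathbf 1_e|<\delta,\qquad L>0 .
\]
These metrics form an open cone. We let $L\to\infty$, and all estimates will be uniform in $\mu$.

Since $a_j,b_j\ne e$, formula \eqref{penner} gives $|s_j-Lt_j|\le2\delta L$. Take $s^*=L(t_++1)$ in Lemma~\ref{average}. Then
\begin{equation}\label{weights}
\ee^{-4ML}\le d_j\le\ee^{-L/2}\ \text{ for all }j,\qquad \omega_j\le\ee^{-\delta L}\ \text{ if }t_j>t_- .
\end{equation}
Let $F$ be the cube of the distance to the half-plane $\Pi=\{|q|\le\ee^{t_-+\epsilon/2}\}$. It is convex, $C^2$ and symmetric. The rectangle $Q_j$ lies within distance $O(L)$ of the center of $T_j$. As $\tau$ is fixed, Corollary~\ref{distance} lets us take $K=O(L^3)$.

We claim that $A_j(d_j)\to0$ when $t_j=t_-$. Work in $\St(w_j)$. By \eqref{penner}, the largest width is $r\le\ee^{(N+3M)L}$, and the corner of $T_j$ opposite $e$ has width $r_0\ge\ee^{(N-3M)L}$. The side $a_j$ is a vertical side of this corner. By regularity it is also a vertical side of a corner that is not opposite $e$, and that corner has width $r'\le\ee^{3ML}$.

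The point $d_j+iy$ of $Q_j$ lies on $a_j$, at distance $\log(y/d_j)$ from the foot of $T_j$ in the direction away from $w_j$. In $\St(w_j)$ it therefore has height $y_0/y$, where
\[
y_0=r_0d_j\ge\ee^{(N-7M)L}.
\]
Thus $y_0\ge2r'$ and
\[
\frac{rr'}{y_0^2}\le\ee^{(20M-N)L}=\ee^{-ML}.
\]
The points of the star with height in $[y_0/4,4y_0]$ lie within $O(L)$ of the centers of their triangles. By Corollary~\ref{distance}, Lemma~\ref{thin} applies with $R=O(L)$.

In the target model of $e$, the vertex $w_j$ is the boundary point $\ee^{t_-}$. So there is a $k$, independent of $L$, such that the horoball $\{\beta>k\}$ at $w_j$ lies in $\Pi$. By Lemma~\ref{thin}, $F(f_j(d_j+iy))=0$ for all $y\in[1/2,2]$ outside a set of measure $O(L^2\ee^{-ML})$. Hence $A_j(d_j)=O(L^5\ee^{-ML})$, which proves the claim.

If $t_j>t_-$, then $\omega_jA_j(d_j)=O(L^3\ee^{-\delta L})$ by \eqref{weights}. Lemma~\ref{average} now gives
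\[
A=\int\varphi(y)\big(g_e(s^*+\log y)-t_--\epsilon/2\big)_+^3\,dy\longrightarrow0 .
\]
So for large $L$ there is an $s'$ within $\log2$ of $L(t_++1)$ with $g_e(s')<t_-+\epsilon$.

Reversing the orientation of $e$ changes the signs of both edge coordinates and leaves $\ell$ and $\ell'$ unchanged. The same argument then gives an $s''$ within $\log2$ of $L(t_--1)$ with $g_e(s'')>t_+-\epsilon$. For large $L$ we have $s''<s'$.
\end{proof}

\begin{corollary}\label{everytarget}
\begin{enumerate}[(a)]
\item Let $X$ be a closed classical complex, or a triangulated closed oriented surface whose vertices have valence at least three. For every $\tau\ne\tau_0$, the map $u$ folds an edge for all large $\sigma$ in a nonempty open cone.
\item Let $X$ be any triangulated closed oriented surface other than a sphere with at most four vertices. The same conclusion holds for every $\tau$ outside a hyperplane of $\Teich$.
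\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, we need a regular edge on which $\tau$ has a nonzero shift. In a closed classical complex, each node lies in at least two faces, and at most one of these has a given opposite side. So every edge is regular.

On an oriented surface, call an edge \emph{exceptional} if it ends at a vertex of valence two or is a side of a triangle with a vertex of valence one. Let $e$ be an edge that is not exceptional. Two sides of one triangle can be glued only around a vertex of valence one. So $e$ lies in two distinct triangles, and $a_j\ne b_j$. If $a_1=a_2$, the orientation forces the ends adjacent to $e$ to be matched, and then the positive end of $e$ has valence two. Hence $a_1\ne a_2$, and likewise $b_1\ne b_2$. If $a_1=b_2$ or $a_2=b_1$, the orientation forces an end adjacent to $e$ to be matched with an end opposite $e$. So the two corners opposite $e$ share no node, and $e$ is regular. Its shift $\ell'_{b_1}-\ell'_{a_1}-\ell'_{b_2}+\ell'_{a_2}$ is a nonzero linear function, because the coefficient of $\ell'_{a_1}$ is negative.

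This proves (a). It proves (b) unless all edges are exceptional. In that case let the genus be $\gamma$, and let $V'$ of the $V$ vertices have valence at most two. Each of these accounts for at most two exceptional edges, so $3V-6+6\gamma=\#\mathcal E\le2V'$. If $V'<V$, this gives $V\le4-6\gamma$. If $V'=V$, then $\#\mathcal E\le V$ and $V\le3-3\gamma$. Either way $X$ is a sphere with at most four vertices.
\end{proof}

\begin{remark}
In a closed classical complex every vertex lies on at least three edges. So $\dim\Teich\ge\#S/2>0$, and (a) is never vacuous. For an explicit example, take the torus with two triangles and edges $e,a,b$, and let $\ell'=(0,0,1)$ and $\ell=(42L,0,L)$. As $L\to\infty$, the map $u|_e$ runs backwards through a distance at least $2-o(1)$.
\end{remark}

\subsection{Fixed Domain}

In this subsection $X$ is closed and classical. We fix $\sigma$ and an edge $e$, and let the target degenerate along
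\[
\tau_\lambda=\sigma(\ell'-\lambda\mathbf 1_e),\qquad\lambda\to\infty .
\]
The feet $t_j$ on $e$ do not depend on $\lambda$. Let $u_\lambda$ be the minimizer and $g_\lambda$ its restriction to $e$. As in Wolf's study of high energy maps \cite{W1}, the limit is described by a rescaled problem. Here that problem is linear.

Call an edge a \emph{leg} if it has exactly one vertex in common with $e$. A face that meets $e$ has two legs, and we call its third side its \emph{base}. The base is $e$ for the faces $T_j$, and is disjoint from $e$ for the others. Let $Y$ be the union of these faces, glued only along the legs. Since links are connected and $X$ is closed, each component of $Y$ has bases of both kinds.

Let $h$ minimize the Dirichlet integral among functions on $Y$ that equal $0$ on $e$ and $1$ on the other bases. The minimum $D$ is finite, since there are competitors that are constant near each vertex. The function $h$ is harmonic in the faces and balanced along the legs. By the strong maximum principle, $0<h<1$ in the open faces. In the model of $e$, Hopf's lemma gives
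\[
n_j:=\partial_x(h|_{T_j})>0\quad\text{on }e .
\]

\begin{proposition}\label{limit}
As $\lambda\to\infty$, the functions $g_\lambda$ converge locally in measure to the continuous function $G$ defined by
\[
\sum_jn_j(s)\tanh\big(G(s)-t_j\big)=0 .
\]
\end{proposition}

\begin{proof}
Identify each face of $Y$ with $\tilde T$ so that its base is the semicircle. For a function $k$ on $Y$, write $\hat k=k$ on the faces $T_j$ and $\hat k=1-k$ on the others. Let $H=\xi_H+i\eta_H$ be a simplicial bi-Lipschitz map from $\sigma$ to $\sigma(\ell')$.

By \eqref{penner}, the only change from $\sigma(\ell')$ to $\tau_\lambda$ is that the feet of each $T_j$ on $a_j$ and $b_j$ move a distance $\lambda$ away from $w_j$. It follows that the maps $\xi_H+i\ee^{\lambda\hat h}\eta_H$ on the faces of $Y$, and $H$ on the other faces, fit together to a simplicial map into $\tau_\lambda$. Hence
\begin{equation}\label{upper}
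E(u_\lambda)\le(\lambda\sqrt D+C)^2 .
\end{equation}

For the same reason, $\hat h_\lambda=\lambda^{-1}\log(\eta_\lambda/\eta_H)$ defines a continuous function $h_\lambda$ on $Y$, where $\eta_\lambda$ is the height of $u_\lambda$. By \eqref{upper}, $\|\nabla h_\lambda\|_{L^2}\le\sqrt D+C/\lambda$. On the bases $\eta_\lambda\le1/2$. So, locally uniformly, $h_\lambda\le o(1)$ on $e$ and $h_\lambda\ge1-o(1)$ on the other bases. The Poincar\'e and trace inequalities now bound $h_\lambda$ in $W^{1,2}$ on compact sets.

The truncation to $[0,1]$ of any weak limit is a competitor for $h$ with Dirichlet integral at most $D$, so it equals $h$. As $0<h<1$, the limit itself is $h$. The bound on the norms then gives $\nabla h_\lambda\to\nabla h$ in $L^2(Y)$. Using \eqref{upper} again,
\begin{equation}\label{L1}
\lambda^{-2}|du_\lambda|^2\to|\nabla h|^2\quad\text{in }L^1(Y).
\end{equation}

Now let $f_j$ represent $u_\lambda$ in the model of $e$. By Lemma~\ref{gradient}, \eqref{L1} and the mean value inequality on small discs,
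\begin{equation}\label{above}
\lambda^{-2}\sum_j|\partial_xf_j|^2\le\sum_jn_j^2+o(1)\quad\text{locally uniformly on }e .
\end{equation}
On $T_j$ let $\beta_j=\lambda^{-1}\log\eta_\lambda$, with the height still measured towards $w_j$. This function is superharmonic and converges to $h$ in $W^{1,2}$ on compact sets. For $0\le\psi\in C_c^\infty(0,\infty)$ and small $x\ge0$, put $P_\lambda(x)=\int\psi\beta_j\,dy$. Then $P_\lambda''\le-\int\psi''\beta_j\,dy\le C$, so
\[
P_\lambda'(0)\ge\frac{P_\lambda(x)-P_\lambda(0)}{x}-Cx .
\]
Letting $\lambda\to\infty$ and then $x\to0$ gives
\begin{equation}\label{below}
\liminf_{\lambda\to\infty}\int_e\psi\,\partial_x\beta_j\,dy\ge\int_e\psi\,n_j\,dy .
\end{equation}

Let $\nu_j$ be the unit vector at $f_j$ pointing towards $w_j$, so that $\partial_x\beta_j=\langle\lambda^{-1}\partial_xf_j,\nu_j\rangle$. Expand the square below, and apply \eqref{above} and \eqref{below}, the latter with $\psi n_j$ in place of $\psi$. We obtain
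\[
\sum_j\int_e\psi\,\big|\lambda^{-1}\partial_xf_j-n_j\nu_j\big|^2dy\longrightarrow0 .
\]
The components of the $\partial_xf_j$ along $e$ sum to zero, and the component of $\nu_j$ along $e$ is $\tanh(t_j-g_\lambda)$. So $\sum_jn_j\tanh(g_\lambda-t_j)\to0$ locally in $L^2$. This sum is strictly increasing in $g_\lambda$, and the proposition follows.
\end{proof}

\begin{theorem}\label{generic}
Let $X$ be a closed classical complex. For every $\sigma$ outside a closed subset of $\Teich$ of measure zero, and every edge $e$, there is a $\tau$ for which $u$ folds $e$.
\end{theorem}

\begin{proof}
It is enough to treat one edge $e$. The edges $a_j,b_j$ are all distinct, so the feet on $e$ can be prescribed freely. Put $n'=\sum_{j>1}n_j$, and suppose that $n_1/n'$ is not constant. For $t_1=1$ and $t_j=0$ $(j>1)$, the function $G$ is then not constant. Changing $t_1$ to $-1$ changes $G$ to $-G$. One of $\pm G$ is not nondecreasing, so by Proposition~\ref{limit} the corresponding $u_\lambda$ folds $e$ for large $\lambda$.

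For test functions $\psi_1,\psi_2$ of the coordinate $s$, put
\[
\Phi(\ell)=\int_e\psi_1n_1\,dy\int_e\psi_2n'\,dy-\int_e\psi_2n_1\,dy\int_e\psi_1n'\,dy .
\]
If $\Phi(\ell)\ne0$, then $n_1/n'$ is not constant. So it suffices to show that $\Phi$ is real analytic, and not identically zero for some $\psi_1,\psi_2$. The image of $\{\Phi\ne0\}$ in $\Teich$ is then open and of full measure.

Take $H_\ell$ as in Lemma~\ref{compare}, preserving $s$ on the supports of the $\psi_k$. Then $h\circ H_\ell$ minimizes, on a fixed affine space, a coercive quadratic form that depends analytically on $\ell$. Hence its gradient is an analytic function of $\ell$ with values in $L^2$. Moreover
\[
\int_e\psi_kn_j\,dy=-\int_{T_j}\nabla h\cdot\nabla(\tilde\psi_k\circ H_\ell^{-1}),
\]
where $\tilde\psi_k$ is a fixed compactly supported extension of $\psi_k$ vanishing near $a_j$ and $b_j$. So $\Phi$ is analytic.

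Now arrange $s_1=1$ and $s_j=0$ for $j>1$, and let $\ell_e\to+\infty$ with the other coordinates fixed. In $\St(w_j)$ the corner of $T_j$ has width $r\to\infty$, while the other widths are fixed. Extend $h$ by $1$ to the faces outside $Y$. Take $\zeta$ as in \eqref{capacity} with $y_0=cr$, for any fixed $c>0$. Testing the equation for $h$ with $\zeta^2(1-h)$ gives
\[
\int\zeta^2|\nabla h|^2\le4\int|\nabla\zeta|^2\le C .
\]
The side $a_j$ lies in a second face. The other vertical side of that face is its base, where $h=1$. Integrating across this corner of fixed width gives $\int_{y_0/2}^{2y_0}(1-h)^2dy\le C$ on $a_j$, and the same holds on $b_j$. Since $y_0\to\infty$ and $c$ is arbitrary, $h\to1$ locally in measure on these two sides of $T_j$.

By the Poisson formula, $h|_{T_j}$ converges to the bounded harmonic function equal to $0$ on $e$ and $1$ on the other two sides. By reflection the convergence is smooth near $e$. The hyperbolic normal derivative of the limit has the form $n(s-s_j)$, where $n$ is even by symmetry. On $\tilde T$ the limit differs from $x$ by a function that decays exponentially as $y\to\infty$, so $n(s)\sim\ee^{|s|}$ as $|s|\to\infty$. Thus $n(s-1)/n(s)$ is not constant. For suitable $\psi_1,\psi_2$ we conclude that $\Phi(\ell)\ne0$ when $\ell_e$ is large.
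\end{proof}

\section{Properties of minimizing maps}\label{SProp}

In this section $X$ is again an arbitrary complex.

\subsection{Behavior in the Cusps}

\begin{theorem}\label{cusp}
In $\St(w)$ put $m_i=\rho_i/r_i$ and $\kappa=\big(\sum r_im_i^2/\sum r_i\big)^{1/2}$. On the $i$th triangle, as $y\to\infty$,
\[
\begin{pmatrix}\xi_x&\xi_y\\ \eta_x&\eta_y\end{pmatrix}=\begin{pmatrix}m_i&0\\0&\kappa\end{pmatrix}+O(1/y),
\]
uniformly for $(\ell,\ell')$ in compact sets. In particular $u$ is globally Lipschitz, and its Jacobian is positive outside a compact set.
\end{theorem}

\begin{proof}
Above the height $y_1=2\max r_i$, the star is a product $\Gamma\times[y_1,\infty)$, where $\Gamma$ is the link with arcs of lengths $r_i$. The energy $E(u)$ is locally bounded in $(\ell,\ell')$ by Lemma~\ref{compare}. So $|\nabla\beta|\le|df|\le C$ on this product, by Lemma~\ref{gradient}.

We begin with a linear estimate. Let $\psi$ be bounded, with $|\Delta\psi|\le Cy^{-k}$. Suppose either that $\psi$ vanishes on the vertical sides, or that it is balanced and has mean zero on each slice $\Gamma\times\{y\}$. We claim that
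\begin{equation}\label{decay}
|\psi|+|\nabla\psi|=O(y^{-k}).
\end{equation}
By the Poincar\'e inequality on a slice, $Z(y)=\int_\Gamma\psi^2$ satisfies
\[
Z''\ge2\int_\Gamma\psi_x^2+2\int_\Gamma\psi\Delta\psi\ge cZ-Cy^{-2k}.
\]
Since $Z$ is bounded, the maximum principle gives $Z=O(y^{-2k})$. Local $W^{2,p}$ estimates now give \eqref{decay}. They apply to a balanced function near an edge because the sum of its restrictions to the faces satisfies the Neumann condition, and their differences satisfy the Dirichlet condition.

The function $\vartheta=\xi-m_ix$ is bounded and vanishes on the vertical sides. It solves $\Delta\vartheta-2\nabla\beta\cdot\nabla\vartheta=2m_i\beta_x$, whose coefficients and right side are bounded. Hence $|\nabla\xi|\le C$.

Let $\bar\beta(y)$ be the mean of $\beta$ on a slice, so that $|\beta-\bar\beta|\le C$. By \eqref{hm} and balancing,
\[
\bar\beta''=-q\,\ee^{-2\bar\beta},\qquad q(y)=\frac1{|\Gamma|}\int_\Gamma\ee^{-2(\beta-\bar\beta)}|\nabla\xi|^2 .
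\]
Here $0<c\le q\le C$, because $\xi$ increases by $\rho_i$ across the $i$th triangle. The function $\bar\beta'$ is decreasing and square integrable, so it decreases to $0$. The equation then forces $\bar\beta\to\infty$, and
\[
\bar\beta'(y)^2=\int_y^\infty2q\,\bar\beta'\ee^{-2\bar\beta}.
\]
Thus $\big((\ee^{\bar\beta})'\big)^2$ is a weighted average of $q$ over $[y,\infty)$. Together with Proposition~\ref{height}, this gives $cy\le\ee^{\bar\beta}\le Cy$ and $\bar\beta'=O(1/y)$ for large $y$.

Now \eqref{decay} applies to $\beta-\bar\beta$ with $k=2$. So $|\nabla\beta|=O(1/y)$, and \eqref{decay} applies to $\vartheta$ with $k=1$. This gives the first row of the matrix. It also gives $q=\kappa^2+O(1/y)$, and hence $(\ee^{\bar\beta})'=\kappa+O(1/y)$. The second row follows by differentiating $\eta=\ee^{\bar\beta}\ee^{\beta-\bar\beta}$. In hyperbolic orthonormal frames the differential is $y/\eta$ times the matrix, so it is bounded.
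\end{proof}

\subsection{Nearby Metrics}

\begin{theorem}\label{near}
The set of pairs $(\sigma,\tau)$ for which $u$ is a diffeomorphism of each closed face is open in $\Teich\times\Teich$ and contains the diagonal. For these pairs $u$ is bi-Lipschitz and $u=u_D$.
\end{theorem}

\begin{proof}
If the Jacobian is positive on a closed face $T$, then $u|_T$ is a proper local diffeomorphism of a surface with boundary. So it is a covering, and hence a diffeomorphism. Thus the set in question is the set where the Jacobian is positive on all closed faces. There $u$ is bi-Lipschitz by Theorem~\ref{cusp}. Also $u\in\mathcal D$, so $E(u_D)=E(u)$, and $u_D=u$ by Lemma~\ref{unique}.

If $\sigma=\tau$, then $E(u)\ge2\int|\det du|\ge2\operatorname{Area}(X)=E(\mathrm{id})$. So $u$ is the identity.

To prove openness, let $(\sigma_n,\tau_n)\to(\sigma,\tau)$, with minimizers $u_n$ and $u$, and identify each face with $\tilde T$. Lemma~\ref{compare} gives $E(u_n)\to E(u)$. By Corollary~\ref{distance} and Lemma~\ref{gradient}, the $u_n$ and their first derivatives are bounded on compact subsets of the closed faces. In the model of an edge, $\xi$ vanishes on the edge, $\beta$ is balanced, and both have locally bounded Laplacian by \eqref{hm}. The local estimates used in Theorem~\ref{cusp} therefore bound $u_n$ in $C^{1,\alpha}$ on compact sets.

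Every subsequential limit is simplicial for $(\sigma,\tau)$ and has energy at most $E(u)$, so it is $u$. Hence $u_n\to u$ in $C^1$ on compact subsets of the closed faces. By Theorem~\ref{cusp}, the Jacobians of all the $u_n$ are positive outside one compact set. So if the Jacobian of $u$ is positive everywhere, the same is true of $u_n$ for large $n$.
\end{proof}

The convergence just proved also shows that the pairs for which $u$ folds a given edge form an open set.

\subsection{Minimizing Homeomorphisms}

\begin{theorem}\label{dichotomy}
The following are equivalent.
\begin{enumerate}[(i)]
\item The map $u$ folds no edge.
\item The map $u$ is a homeomorphism, and a diffeomorphism on the interior of each face.
\item Some homeomorphism in $W^{1,2}$ has least energy among the homeomorphisms in $W^{1,2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). Each $g_e$ is analytic and nonconstant, so it is strictly increasing. By Theorem~\ref{cusp}, far out in a corner the Euclidean differential of $u$ has positive definite symmetric part. So $u$ embeds a half-strip. As it is proper and preserves the sides, the image contains a neighborhood of the ideal vertex. Cut off the three vertices of a target face by geodesic segments in these neighborhoods, leaving a convex hexagon $P$. The preimages of the segments in the half-strips cut out a Jordan domain $\Omega$, and $u$ maps $\partial\Omega$ homeomorphically onto $\partial P$. Theorem~\ref{RKC} gives (ii).

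Clearly (ii) implies (iii). Now let $v$ be a homeomorphism as in (iii). We show in four steps that $v=u$, which gives (i). Here $f_j$ and $g_e$ will refer to $v$. Each $g_e$ is an increasing homeomorphism of $\R$.

\emph{Step 1: competitors.} Let $\tilde v\in W^{1,2}$ be continuous, nondecreasing on the edges, and equal to $v$ outside a compact set. We claim that $E(v)\le E(\tilde v)$. By convexity of the energy, we may replace $\tilde v$ by the midpoint map of $v$ and $\tilde v$, which is strictly increasing on the edges.

In each face take a convex hexagon $P$ as above, so large that $\tilde v=v$ on the closure of the complement of $v^{-1}(P)$. Then $\tilde v$ maps the boundary of the closed Jordan domain $v^{-1}(P)$ homeomorphically onto $\partial P$. Replace $\tilde v$ in this domain by its harmonic extension. In coordinates the change is continuous, vanishes on the boundary and has finite Dirichlet integral, so it lies in $W^{1,2}_0$. By Theorem~\ref{RKC} we obtain a homeomorphism in $W^{1,2}$ of energy at most $E(\tilde v)$. This proves the claim. It follows that $v$ is harmonic in the open faces.

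\emph{Step 2: a gradient bound.} In the model of an edge, let $\mathsf E(r)$ be the total energy of the $f_j$ on a small half-disc of radius $r$ centered on the edge. Replace each $f_j$ there by the geodesic cone over its values on the semicircle, with apex the image of the lower end of the diameter. This is a competitor as in Step 1, and its energy on the half-discs is at most $Cr\mathsf E'(r)$ for almost every $r$. So $\mathsf E(r)\le Cr\mathsf E'(r)$, and $\mathsf E(r)\le Cr^{2\alpha}$ for some $\alpha>0$. The interior gradient estimate gives
\begin{equation}\label{morrey}
|df_j|\le Cx^{\alpha-1}
\end{equation}
locally uniformly along the edge.

\emph{Step 3: the first variation vanishes.} Let $V$ be a continuous, compactly supported $W^{1,2}$ vector field along $v$. Suppose that on each edge $e$ it equals $\psi_e\mathbf t$, with the same function $\psi_e$ for all adjacent faces. Put $I(V)=\sum_T\int_T\langle dv,\nabla V\rangle$. Nearest point projection onto a face does not increase energy. Applying Step 1 to the projections of $\exp_v(\pm\epsilon V)$, we see that $I(V)=0$ whenever all the functions $g_e\pm\epsilon\psi_e$ are nondecreasing for small $\epsilon$. In particular $I(V)$ depends only on the $\psi_e$, and we may treat one edge at a time.

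Let $K$ be the Killing field that generates $q\mapsto\ee^tq$. It equals $\mathbf t$ on the edge. Since the $f_j$ are harmonic, the form
\[
\sum_j\langle\partial_xf_j,K\rangle\,dy-\langle\partial_yf_j,K\rangle\,dx
\]
is closed on a thin rectangle along any compact segment of the edge. By \eqref{morrey}, it has a primitive $\Lambda$ that is continuous up to the edge. Let $\varphi$ be smooth and vanish near the other three sides of the rectangle, and let $\psi$ be its trace on the edge. Taking $V=\varphi K$ in each face, we get
\begin{equation}\label{variation}
I(\varphi K)=\int(\varphi_x\Lambda_y-\varphi_y\Lambda_x)=\int_e\Lambda\,d\psi .
\end{equation}
The left side depends only on $\psi$ and is continuous in $\varphi$ for the $W^{1,2}$ norm. By mollifying in $y$, we see that \eqref{variation} also holds when $\varphi$ is continuous and of class $W^{1,2}$, and $\psi$ has bounded variation.

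Take $\psi=\phi\circ g_e$ with $\phi\in C_c^\infty(\R)$. This is the trace of $\phi(\log|f_1|)$ times a cutoff, and $g_e\pm\epsilon\psi$ is increasing for small $\epsilon$. Hence
\[
0=\int_e\Lambda\,d(\phi\circ g_e)=\int_\R\Lambda(g_e^{-1}(t))\,\phi'(t)\,dt .
\]
Since $g_e$ is a homeomorphism, $\Lambda$ is constant on the edge. By \eqref{variation}, $I(V)=0$ whenever the $\psi_e$ are smooth. Mollifying in $y$ once more gives $I(V)=0$ for all $V$.

\emph{Step 4: comparison with $u$.} Choose compactly supported Lipschitz functions $0\le\chi_n\le1$ on $\xs$ that increase to $1$ and have hyperbolic gradient at most $1/n$. Let $V_n=\chi_n\exp_v^{-1}u$ and $v_n=\exp_vV_n$. The function $t\mapsto E(\exp_vtV_n)$ is convex, and its derivative at $0$ vanishes by Step 3. So $E(v)\le E(v_n)$. By convexity of the distance,
\[
|dv_n|\le(1-\chi_n)|dv|+\chi_n|du|+d(u,v)|\nabla\chi_n| .
\]
The function $d(u,v)$ has finite Dirichlet integral. By Hardy's inequality in each corner, it is square integrable for the hyperbolic area. Letting $n\to\infty$ gives $E(v)\le E(u)$, and $v=u$ by Lemma~\ref{unique}.
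\end{proof}

\end{document}
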